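\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}[1]{\mathbf{#1}}

\title{Quantum Wavelet Transforms of\\ Linear Size and Logarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known quantum networks for a full wavelet transform on $n$ qubits, such as Daubechies' $D^4$ transform, have size $\Theta(n^2)$ and depth $\Omega(n)$. We give exact networks of size $O(n)$ and depth $O(\log n)$ for every orthogonal filter of finite length. Both bounds are optimal. Linear size is also obtained with a constant number of ancillas. These networks leave the coefficients in the in-place order. For the standard coarse-to-fine order the size is $O(n\log n)$ and the depth is still $O(\log n)$. The filters may vary from level to level, and the construction extends to any fixed number of dimensions. For wavelet packet transforms we reduce the size from $O(n^2)$ to $n\,2^{O(\log^* n)}$.
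\end{abstract}

\section{Introduction}
A wavelet transform of a vector of length $2^n$ consists of up to $n$ levels. Each level applies a pair of short filters, keeps the output of one of them, and hands the output of the other to the next level. Classically the vector halves at every level, so the whole transform costs only twice as much as its first level. On a quantum computer, halving the vector removes a single qubit, and this geometric saving is lost.

H{\o}yer~\cite{Hoyer97} gave the first quantum networks for wavelet transforms, as an application of generalized Kronecker products. He treated the Haar transform and Daubechies' $D^4$ transform~\cite{Daubechies88}. For the latter he factorized one level into two one-qubit gates and an arithmetic step. A level then costs $\Theta(n)$ gates, and the full transform $\Theta(n^2)$. Fijany and Williams~\cite{FW98} found further factorizations and complete circuits. Klappenecker~\cite{Klappenecker99} obtained $O(Ln^2)$ gates for orthogonal filters of any length~$L$, for wavelet transforms and for wavelet packet transforms. More recently, Bagherimehrab and Aspuru-Guzik~\cite{BA24} computed $d$ levels of either transform with $O(dn+dL^{3/2})$ gates and $\log L+O(1)$ ancillas. All these networks perform the levels one after another. To our knowledge, quadratic size and at least linear depth have remained the best bounds for the full transform, even for~$D^4$.

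In this paper we show that all $n$ levels together can be computed with $O(n)$ gates, which is the order of the known cost of one level. They can also be computed in parallel, in depth $O(\log n)$, without giving up linear size. The networks are exact, and both bounds are optimal. With the filter length as a parameter, $O(L^2n)$ gates and $\log L+O(1)$ ancillas suffice.

These size bounds refer to the in-place order of the coefficients, which is the order used in~\cite{Klappenecker99}. The networks in~\cite{Hoyer97,BA24} also sort the coefficients from coarse to fine. Sorting is a classical permutation that does not depend on the filter. Including it, we obtain size $O(n\log n)$ and the optimal depth $O(\log n)$.

Our method works directly with the basis vectors of the transform. A Haar wavelet of level~$j$ is a state of the $j$ least significant qubits, followed by a classical string. We call orthonormal systems of this form prefix families, and we show how to identify a member of such a family in linear size and logarithmic depth when its entanglement is suitably bounded. Other wavelet bases are not prefix families, because a wavelet that straddles a large power of two involves many qubits. We show that they split into two parts, one of which is a prefix family, while the other becomes one after a translation by $\lfloor 2^n/3\rfloor$.

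Several ingredients are borrowed. The use of two dyadic grids offset by one third is a standard device in harmonic analysis; see for example~\cite{Mei03}. Our sequential routine reverses the sequential preparation of matrix product states~\cite{SSVCW05}, and it has the form of a halting quantum finite automaton~\cite{KW97}. The first half of our parallel routine uses the kind of tree of isometries that prepares such states in logarithmic depth~\cite{MSWC24}. What we add to it is a coherent search down the tree for the point where the automaton halts. The closest parallelization result we know of is that of Bene Watts, Chen, Helton and Slote~\cite{BCHS25}, who compress cascades of controlled one-qubit gates to logarithmic depth. It does not cover gates that share a quantum memory, as ours do.

\section{Prefix families}\label{sec:prefix}
Logarithms are to base two, and $n\ge2$. Qubits are numbered $1,\dots,n$ starting from the least significant one, and less significant qubits are written to the left in tensor products. Thus $\ket x=\ket{x_1}\otimes\dots\otimes\ket{x_n}$ for $x=\sum_i x_i2^{i-1}$. The state space of qubits $a+1,\dots,b$ is $H_{(a,b]}$, and $H_j=H_{(j-1,j]}$. All direct sums are orthogonal.

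\begin{definition}
A \emph{prefix family} is a collection of vectors $e_{j,\alpha}\in H_{(0,j]}$, where $1\le j\le n$ and $1\le\alpha\le\nu_j$, such that the vectors
\[ e_{j,\alpha}\otimes\ket y,\qquad 0\le y<2^{n-j}, \]
are orthonormal. These vectors are the \emph{members} of the family. We allow $\nu_j=0$. The family has \emph{width} at most~$\chi$ if there are subspaces $N_j\subseteq H_{(0,j]}$ of dimension at most~$\chi$ with
\[ N_0=\C,\qquad N_j\subseteq N_{j-1}\otimes H_j,\qquad e_{j,\alpha}\in N_j. \]
We always take $\chi\ge2$.
\end{definition}

\begin{example}
Let $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. The Haar basis is the set of members of the family given by $e_{j,1}=\ket+^{\otimes(j-1)}\otimes\ket-$ and $e_{n,2}=\ket+^{\otimes n}$. The spaces $N_j=\ket+^{\otimes(j-1)}\otimes H_j$ show that its width is at most two.

The $D^4$ basis behaves differently. One of its wavelets of level one is nonzero at both $2^{n-1}-1$ and $2^{n-1}$, and these integers differ in all $n$ bits.
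\end{example}

A prefix family need not span the whole space. The next lemma completes it to a basis that can be read one qubit at a time.

\begin{lemma}\label{lm:split}
For every prefix family of width at most~$\chi$ there are subspaces $M_j,E_j\subseteq H_{(0,j]}$ such that $M_0=\C$, $M_n=0$, $\dim M_j\le\chi$, $e_{j,\alpha}\in E_j$, and
\begin{equation}\label{eq:step}
M_{j-1}\otimes H_j=M_j\oplus E_j\qquad(1\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
Let $F_j\subseteq H_{(0,j]}$ be the sum of the spaces $e_{i,\alpha}\otimes H_{(i,j]}$ with $i\le j$. Put $M_j=N_j\cap F_j^\perp$ for $j<n$, and $M_n=0$. Then
\[ M_{j-1}\otimes H_j=(N_{j-1}\otimes H_j)\cap(F_{j-1}\otimes H_j)^\perp . \]
This space contains $M_j$, since $F_{j-1}\otimes H_j\subseteq F_j$. It contains each $e_{j,\alpha}$, since $e_{j,\alpha}\in N_j$ and the members are orthonormal. Also $e_{j,\alpha}\perp M_j$. So we may take for $E_j$ the orthogonal complement of $M_j$ in $M_{j-1}\otimes H_j$.
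\end{proof}

Iterating Equation~(\ref{eq:step}) gives, for $a<b$,
\begin{equation}\label{eq:interval}
M_a\otimes H_{(a,b]}=M_b\oplus\bigoplus_{a<j\le b}E_j\otimes H_{(j,b]} .
\end{equation}
Extend $e_{j,1},\dots,e_{j,\nu_j}$ to an orthonormal basis $\{e_{j,\alpha}\}$ of~$E_j$, where now $1\le\alpha\le\dim E_j\le2\chi$. Put $f_{j,\alpha}=1$ if $\alpha\le\nu_j$ and $f_{j,\alpha}=0$ otherwise. By Equation~(\ref{eq:interval}) with $a=0$ and $b=n$, the vectors $e_{j,\alpha}\otimes\ket y$ now form an orthonormal basis of $H_{(0,n]}$. Those with $f_{j,\alpha}=1$ are the members of the original family.

\section{Quantum routines}\label{sec:routines}
We use the same model as~\cite{Hoyer97}. A \emph{basic operation} is a one-qubit unitary or a controlled-not on any two qubits. The \emph{size} of a network is its number of basic operations. Its \emph{depth} is the number of layers, where the operations in a layer act on disjoint qubits. A network \emph{computes} $\op U$ if it maps $v\otimes\ket{0\dots0}$ to $\op Uv\otimes\ket{0\dots0}$ for every~$v$, without error.

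We use the following known facts. Every unitary on $q$ qubits has a network of size $O(4^q)$ without ancillas~\cite{SBM06}. A not-gate with $q$ controls has size $O(q)$ with one ancilla~\cite{BBC95}. One $q$-qubit register can be added to another modulo $2^q$ in size $O(q)$ and depth $O(\log q)$~\cite{DKRS06}.

Any network can be controlled by a further qubit at a constant factor in size, by controlling each gate. If the network has $q$ wires and we first make one copy of the control for each wire, then the depth grows only by a constant factor and an additive $O(\log q)$.

\medskip\noindent\textbf{Quantum translation.}
Let $\theta=\lfloor2^n/3\rfloor$, so that $2^n=3\theta+\rho$ with $\rho\in\{1,2\}$. Let $\tau\ket x=\ket{x+\theta\bmod2^n}$. The adder gives a network for~$\tau$ of size $O(n)$ and depth $O(\log n)$.

There is also a network of size $O(n)$ with two ancillas. Let the ancillas hold $r\in\{0,1,2\}$. For $i=1,\dots,n$, apply the bijection $(x_i,r)\mapsto(y_i,r')$ defined by $3x_i+r=y_i+2r'$. This sweep rewrites the integer $3x+r$ in the form $y+2^nr'$. Start it with $r=0$, and then increase $r'$ by one modulo~3. The integer represented is now $3x+2^n=3(x+\theta)+\rho$ modulo $3\cdot2^n$. The inverse sweep therefore leaves $x+\theta\bmod 2^n$ in the data and the constant $\rho$ in the ancillas, which we reset.

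\medskip\noindent\textbf{Quantum decoding.}
A \emph{decoder} for a prefix family is a network with ancillas, initially zero, one of which is called the \emph{flag}. It must map each member $e_{j,\alpha}\otimes\ket y$ to a computational basis state $\ket{\kappa(j,\alpha,y)}$ of all its wires in which the flag is~1. It must map each vector orthogonal to all members to a state in which the flag is~0. We call $\kappa$ the \emph{code}. We give two decoders. In each of them, the wires and the code depend only on $n$ and~$\chi$, and not on the family.

\subsection{A sequential decoder}

\begin{theorem}\label{thm:seq}
A prefix family of width at most $\chi$ has a decoder of size $O(\chi^2n)$ with $\log\chi+O(1)$ ancillas.
\end{theorem}

\begin{proof}
Let $Q$ be a register of $\lceil\log(2\chi+1)\rceil$ qubits. Choose isometries $\iota_j:M_j\to Q$ with $\iota_0(1)=\ket0$. Let $\op A_j$ be a unitary on $Q$, qubit~$j$ and the flag such that
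\begin{align*}
\big((\iota_{j-1}\otimes\op I)\,w\big)\ket0&\longmapsto \iota_j(w)\,\ket0\ket0\qquad(w\in M_j),\\
\big((\iota_{j-1}\otimes\op I)\,e_{j,\alpha}\big)\ket0&\longmapsto\ket\alpha\ket1\ket{f_{j,\alpha}} .
\end{align*}
It exists because these rules preserve inner products, by Equation~(\ref{eq:step}). For $j=1,\dots,n$, the decoder applies $\op A_j$ if qubits $1,\dots,j-1$ are all zero.

Consider the input $v=e_{j,\alpha}\otimes\ket y$. It lies in $M_i\otimes H_{(i,n]}$ for all $i<j$. By induction, after step $i<j$ the first $i$ qubits and the flag are zero, while $Q$ and the other qubits hold $(\iota_i\otimes\op I)v$. Step~$j$ then puts $\alpha$ in $Q$, a one in qubit~$j$, and $f_{j,\alpha}$ in the flag. The later steps do nothing. So this is a decoder, with a code that does not depend on the family.

Testing the controls separately for each $j$ would cost $\Theta(n^2)$ gates. We avoid this by using qubits known to be zero as workspace, as in~\cite{KG24}. Step~1 has no controls. For $b=1,2,4,\dots$, perform the steps $b+1,\dots,\min(2b,n)$ as follows. Compute into an ancilla the bit $z$ that says whether the first $b$ qubits are all zero. Call these qubits $t_1,\dots,t_b$, and let $t_0=1$. For $i=1,\dots,\min(b,n-b)$:
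\begin{itemize}
\item apply $\op A_{b+i}$ if $z=t_{i-1}=1$;
\item flip $t_i$ if $z=t_{i-1}=1$ and qubit $b+i$ is zero.
\end{itemize}
This applies each $\op A_{b+i}$ under the required condition. Qubit $b+i$ does not change after its own step, so the flips can be undone in reverse order. Then $z$ can be erased.

Each doubly controlled $\op A_j$ acts on $\log\chi+O(1)$ qubits and has size $O(\chi^2)$. The stage costs $O(\chi^2b)$, and the sum over all stages is $O(\chi^2n)$.
\end{proof}

\subsection{A parallel decoder}
The sequential decoder carries its memory $Q$ through the qubits until it stops. To pass a whole interval without stopping, it needs only a component of that interval of dimension at most $\chi^2$. We can extract these components for all intervals of a binary tree in advance. The memory can then find its stopping point by descending the tree.

\begin{theorem}\label{thm:par}
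A prefix family of width at most $\chi$ has a decoder of size $\chi^{O(1)}n$ and depth $\chi^{O(1)}\log n$, with $O(n\log\chi)$ ancillas.
\end{theorem}

Take a binary tree of height $\lceil\log n\rceil$ whose nodes are intervals. The root is $(0,n]$ and leaf~$j$ is $(j-1,j]$. An inner node $I=(a,b]$ has children $I'=(a,m]$ and $I''=(m,b]$.

For a leaf, let $S_I=H_I$. For an inner node, let
\[ S_I=\operatorname{span}\{(\langle u|\otimes\op I)v : u\in M_a,\ v\in M_b\}\subseteq H_I . \]
Since $M_b\subseteq M_a\otimes H_I$, this is the smallest subspace with $M_b\subseteq M_a\otimes S_I$. For all nodes, $\dim S_I\le\chi^2$. For an inner node we have $M_b\subseteq M_m\otimes S_{I''}\subseteq M_a\otimes S_{I'}\otimes S_{I''}$, and hence
\begin{equation}\label{eq:nested}
S_I\subseteq S_{I'}\otimes S_{I''} .
\end{equation}

Give each node $I=(a,b]$ two registers $R_I$ and $Q_I$, each of $\lceil\log(\chi^2+1)\rceil$ qubits. Give each leaf a local flag qubit as well. A register is \emph{empty} in the state~$\ket0$. Identify $S_I$ with a subspace of $R_I$, and $M_a$ with a subspace of~$Q_I$, both orthogonal to the empty state. At a leaf, the states $\ket0,\ket1\in S_I$ are identified with $\ket1,\ket2\in R_I$.

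\medskip\noindent\textbf{Going up.}
For an inner node, let $\op G_I$ be the following involution on $R_{I'}$, $R_{I''}$ and~$R_I$. For every $s\in S_I$, it exchanges the state in which $R_{I'}R_{I''}$ holds $s$ and $R_I$ is empty with the state in which $R_I$ holds $s$ and $R_{I'},R_{I''}$ are empty. The first of these states makes sense by Equation~(\ref{eq:nested}). On the orthogonal complement of all these states, $\op G_I$ is the identity.

For a leaf, let $\op K_I$ move the data qubit into the empty register~$R_I$, leaving a zero behind. For an inner node, let $\op K_I=\op G_I(\op K_{I'}\otimes\op K_{I''})$.

\begin{lemma}\label{lm:up}
Let $v\in H_I$, let $s$ be its orthogonal projection on~$S_I$, and let all registers in the subtree of~$I$ be empty. Then $\op K_Iv$ is a sum of two vectors. In the first, $R_I$ holds $s$ and all other registers of the subtree are empty. In the second, $R_I$ is empty, and the second is zero if $v\in S_I$.
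\end{lemma}

\begin{proof}
This is clear for a leaf. For an inner node, let $\tilde s$ be the projection of $v$ on $S_{I'}\otimes S_{I''}$. By induction, $(\op K_{I'}\otimes\op K_{I''})v$ consists of $\tilde s$, held in $R_{I'}R_{I''}$ with everything else empty, plus terms in which $R_{I'}$ or $R_{I''}$ is empty. The register $R_I$ is empty throughout. So $\op G_I$ fixes the latter terms. It also fixes $\tilde s-s$, which is orthogonal to~$S_I$, and it moves $s$ into~$R_I$. The last assertion follows by comparing norms.
\end{proof}

\noindent\textbf{Going down.}
For an inner node, regard $M_m\subseteq M_a\otimes S_{I'}$ as a subspace of $Q_I\otimes R_{I'}$. Let $\op T_I$ be a unitary on $Q_I$, $R_{I'}$, $Q_{I'}$ and $Q_{I''}$ that acts as follows when $Q_{I'}$ and $Q_{I''}$ are empty.
\begin{enumerate}
\item If $Q_I$ is empty, it does nothing.
\item It moves a vector of $M_m$ from $Q_IR_{I'}$ into $Q_{I''}$, leaving $Q_I$ and $R_{I'}$ empty.
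\item On the orthogonal complement of $M_m$ in $M_a\otimes R_{I'}$, it moves the factor $M_a$ from $Q_I$ into $Q_{I'}$, leaving $Q_I$ empty and $R_{I'}$ untouched.
\end{enumerate}
The three rules are isometries with orthogonal domains. Their images are orthogonal too, since they differ in which of $Q_{I'}$ and $Q_{I''}$ are empty. So $\op T_I$ exists.

For leaf~$j$, let $\op T_I$ do nothing if $Q_I$ is empty. When $Q_IR_I$ holds $e_{j,\alpha}\in M_{j-1}\otimes H_j$ and the local flag is zero, let it put $\ket\alpha$ in $Q_I$, empty $R_I$, and set the local flag to $f_{j,\alpha}$. This is consistent with unitarity, as $1\le\alpha\le2\chi\le\chi^2$.

Put $\op Z_I=\op T_I$ for a leaf, and $\op Z_I=(\op Z_{I'}\otimes\op Z_{I''})\,\op T_I\op G_I$ for an inner node.

\begin{lemma}\label{lm:down}
Let $I=(a,b]$. In the following, all registers and local flags of its subtree that are not mentioned are zero.
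\begin{enumerate}
\item[(i)] $\op Z_I$ fixes the state in which everything is empty.
\item[(ii)] $\op Z_I\op K_I$ moves a basis state $\ket y\in H_I$ into the $R$-registers of the leaves.
\item[(iii)] Let $a<j\le b$ and $w=e_{j,\alpha}\otimes\ket y\in M_a\otimes H_I$, with the factor $M_a$ held in~$Q_I$. Then $\op Z_I\op K_Iw$ is the basis state in which leaf~$j$ has $\alpha$ in its $Q$-register and $f_{j,\alpha}$ in its local flag, and the $R$-registers of the leaves $j+1,\dots,b$ hold~$y$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold for leaves by definition. Let $I$ be an inner node. Statement~(i) follows by induction, because $\op G_I$ and $\op T_I$ fix the empty state. Since $\op G_I^2=\op I$,
\[ \op Z_I\op K_I=(\op Z_{I'}\otimes\op Z_{I''})\,\op T_I\,(\op K_{I'}\otimes\op K_{I''}) . \]
Statement~(ii) now follows from rule~1 and induction. For (iii) there are two cases.

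Suppose $j>m$. By Equation~(\ref{eq:interval}), $w\in M_m\otimes H_{I''}$. As $M_m\subseteq M_a\otimes S_{I'}$, Lemma~\ref{lm:up} shows that after $\op K_{I'}$ the factor $M_m$ is held in $Q_IR_{I'}$, and the rest of the subtree of $I'$ is empty. Rule~2 moves this factor to~$Q_{I''}$. The operation $\op K_{I''}$ acts on other wires and commutes with this move. Now apply (i) to $I'$ and (iii) to~$I''$.

Suppose $j\le m$. Write $w=w'\otimes\ket{y''}$ with $w'=e_{j,\alpha}\otimes\ket{y'}\in M_a\otimes H_{I'}$. By Equation~(\ref{eq:interval}), $w'\perp M_m$. By Lemma~\ref{lm:up}, $\op K_{I'}w'$ has two parts. In the first, $Q_IR_{I'}$ holds the projection of $w'$ on $M_a\otimes S_{I'}$. That space contains $M_m$, so the projection is still orthogonal to~$M_m$. In the second part $R_{I'}$ is empty, so it is also orthogonal to $M_m$ on the registers $Q_IR_{I'}$. Hence rule~3 applies to the whole state, and it only moves the factor $M_a$ to~$Q_{I'}$. Now apply (iii) to $I'$ and (ii) to~$I''$.
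\end{proof}

The decoder puts $1\in M_0$ into the $Q$-register of the root and applies $\op Z_{(0,n]}\op K_{(0,n]}$. It then computes the parity of the local flags into the flag by a tree of controlled-nots. By Lemma~\ref{lm:down}(iii), it is correct on every basis vector $e_{j,\alpha}\otimes\ket y$, and its code does not depend on the family. It consists of $O(n)$ unitaries on $O(\log\chi)$ qubits each, arranged in $O(\log n)$ layers. This proves Theorem~\ref{thm:par}.

\subsection{Unions of prefix families}

\begin{lemma}\label{lm:merge}
Let an orthonormal basis be partitioned into classes $\mathcal B_1,\dots,\mathcal B_K$. Suppose that a unitary $\tau_p$ maps $\mathcal B_p$ onto the members of a prefix family with decoder~$\op D_p$, and that these decoders have the same wires and code~$\kappa$. Then there is a network that maps each $v\in\mathcal B_p$ to the basis state
\[ \ket p\,\ket{\kappa(j,\alpha,y)},\qquad\text{where }\tau_pv=e_{j,\alpha}\otimes\ket y . \]
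Here $p$ is recorded in $K$ further qubits, of which only the $p$-th is one. Apart from $K$ controlled-nots, the network uses each $\op D_p\tau_p$ once as it is, once inverted and once controlled.
\end{lemma}

\begin{proof}
For each $q$ in turn, apply $\op D_q\tau_q$, copy the flag to the $q$-th new qubit, and undo $\op D_q\tau_q$. If $v\in\mathcal B_p$, then $\tau_qv$ is a member of the $q$-th family when $q=p$, and is orthogonal to all its members when $q\ne p$. In either case the flag has a definite value, so copying it disturbs nothing. We thus obtain $\ket p\otimes v$ with clean ancillas. Finally, apply each $\op D_q\tau_q$ controlled by the $q$-th new qubit.
\end{proof}

\section{Quantum wavelet transforms}\label{sec:wavelets}
Let $L\ge2$. An \emph{orthogonal filter pair} of length at most~$L$ consists of two complex sequences $h$ and $g$, supported in $\{0,\dots,L-1\}$, whose translates by even integers together form an orthonormal basis of $\ell^2(\Z)$. Let $1\le d\le n$, and let $(h^j,g^j)$ be such a pair for each level $j=1,\dots,d$. For $k\in\Z$ define
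\begin{equation}\label{eq:refine}
\varphi_{0,k}=\ket{k\bmod2^n},\qquad
\varphi_{j,k}=\sum_th^j_t\,\varphi_{j-1,2k+t},\qquad
\psi_{j,k}=\sum_tg^j_t\,\varphi_{j-1,2k+t}.
\end{equation}
The vectors $\varphi_{j,k}$ and $\psi_{j,k}$ are said to have \emph{level}~$j$. They depend only on $k$ modulo $2^{n-j}$. Periodizing a filter pair with an even period preserves its orthogonality relations. Hence the $\psi_{j,k}$ with $1\le j\le d$, together with the $\varphi_{d,k}$, form an orthonormal basis~$\mathcal B$.

\begin{definition}
The $d$-level wavelet transform in \emph{in-place order}, $\op W$, and in \emph{standard order}, $\op U$, are given by
\begin{align*}
\op W\psi_{j,k}&=\ket{2^jk+2^{j-1}}, & \op W\varphi_{d,k}&=\ket{2^dk},\\
\op U\psi_{j,k}&=\ket{2^{n-j}+k}, & \op U\varphi_{d,k}&=\ket k,
\end{align*}
where $0\le k<2^{n-j}$ for a vector of level~$j$.
\end{definition}

The Haar transform has $L=2$, and the $D^4$ transform has $L=4$. The following is our main result.

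\begin{theorem}\label{thm:main}
For all $d\le n$ and all orthogonal filter pairs of length at most~$L$, the transform $\op W$ is computed exactly
\begin{enumerate}
\item[(a)] by a network of size $O(L^2n)$ with $\log L+O(1)$ ancillas, and
\item[(b)] by a network of size $L^{O(1)}n$ and depth $L^{O(1)}\log n$.
\end{enumerate}
\end{theorem}

We need three properties of the basis, all immediate from Equation~(\ref{eq:refine}) by induction. First, increasing $k$ by one translates a vector of level~$j$ by~$2^j$. Second, $\varphi_{j,k}$ and $\psi_{j,k}$ are supported, modulo~$2^n$, in the interval of integers
\[ J_{j,k}=\{2^jk,\ \dots,\ 2^jk+L2^j-1\}. \]
Third, the spaces $V_j=\operatorname{span}_k\varphi_{j,k}$ decrease with~$j$, and all vectors of level $j\ge1$ lie in $V_{j-1}$.

Let $c=\lceil\log4L\rceil$, so that $4L\le2^c<8L$. A \emph{block of order~$\ell$} is an interval $\{2^\ell y,\dots,2^\ell(y+1)-1\}$. A vector supported in this block has the form $e\otimes\ket y$ with $e\in H_{(0,\ell]}$. The next lemma is a discrete form of the one-third trick.

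\begin{lemma}\label{lm:third}
If $\ell=j+c<n$, then $J_{j,k}$ or $J_{j,k}+\theta$ lies in one block of order~$\ell$.
\end{lemma}

\begin{proof}
Otherwise there are $x,x'\in J_{j,k}$ with $x\equiv x'+\theta\equiv0\pmod{2^\ell}$. Then $\delta=x-x'$ satisfies $\delta\equiv\theta\pmod{2^\ell}$ and $|\delta|<L2^j\le2^{\ell-2}$. Since $3\theta+\rho=2^n$, the integer $3\delta+\rho$ is divisible by~$2^\ell$. But it is nonzero, as $\rho\in\{1,2\}$, and its absolute value is less than~$2^\ell$.
\end{proof}

Put a basis vector with indices $j,k$ in the class $\mathcal B_1$ if $j+c\ge n$, or if $J_{j,k}$ lies in one block of order $j+c$. Put all others in $\mathcal B_2$. Let $\tau_p$ be the translation by~$\theta_p$, where $\theta_1=0$ and $\theta_2=\theta$. The \emph{name} of a basis vector consists of its letter, $\varphi$ or~$\psi$, and its indices $j$ and~$k$.

\begin{lemma}\label{lm:family}
For $p=1,2$, the set $\tau_p\mathcal B_p$ is the set of members of a prefix family of width at most $17L$. The class of a basis vector, and its indices as a member of that family, depend only on its name and on $n$, $d$ and~$L$.
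\end{lemma}

\begin{proof}
Let $v\in\mathcal B_p$ have indices $j,k$, and let $\ell=\min(j+c,n)$. By the definition of the classes and Lemma~\ref{lm:third}, $\tau_pv$ is supported in one block of order~$\ell$. Thus
\[ \tau_pv=e\otimes\ket y,\qquad e\in H_{(0,\ell]},\quad y=\lfloor(2^jk+\theta_p)/2^\ell\rfloor\bmod2^{n-\ell}. \]
Replacing $k$ by $k+2^{\ell-j}$ is a translation by~$2^\ell$. It preserves the class and the vector~$e$, and it increases $y$ by one modulo $2^{n-\ell}$. So $e$ is determined by the letter, by~$j$ and by $k\bmod2^{\ell-j}$, and it occurs with every~$y$. For each $\ell$, number these triples in lexicographic order, and call the corresponding vectors $e_{\ell,\alpha}$. They form a prefix family because $\tau_p\mathcal B_p$ is orthonormal. Neither the classes nor the numbering refer to the filter coefficients.

It remains to bound the width. For $1\le i\le\min(n,d+c)$, let $u(i)=\max(0,i-c-1)$. Let $N_i\subseteq H_{(0,i]}$ be spanned by the restrictions of the vectors of $\tau_pV_{u(i)}$ to the blocks of order~$i$. Let $N_0=\C$, and $N_i=0$ for $i>d+c$.

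A restriction to a block of order $i$ equals $w_0\otimes\ket0+w_1\otimes\ket1$, where $w_0$ and $w_1$ are the restrictions to its two halves. Since the spaces $V_{u(i)}$ do not increase with~$i$, we get $N_i\subseteq N_{i-1}\otimes H_i$. For $v$ and $e$ as above we have $u(\ell)\le j-1$. So $v\in V_{j-1}\subseteq V_{u(\ell)}$, and $e\in N_\ell$.

Finally, write $u=u(i)$. The space $\tau_pV_u$ is invariant under translation by~$2^i$, so the restrictions of the vectors $\tau_p\varphi_{u,k}$ to one fixed block already span~$N_i$. These vectors are supported in intervals of length $L2^u$ whose starting points are $2^u$ apart. At most $2^{i-u}+L$ of the intervals meet the block. Hence $\dim N_i\le2^{c+1}+L\le17L$.
\end{proof}

Lemmas \ref{lm:merge} and~\ref{lm:family}, with $\chi=17L$, give a network $\op C$ that maps each vector of $\mathcal B$ to a computational basis state. This state depends on the name of the vector, but not on the filters.

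Now build the same network for the \emph{lazy} filter pair $h=(1,0)$, $g=(0,1)$ of~\cite{Sweldens96}, with the same values of $n$, $d$ and~$L$. Call it~$\op C_0$. For the lazy pair, Equation~(\ref{eq:refine}) gives $\varphi_{j,k}=\ket{2^jk}$ and $\psi_{j,k}=\ket{2^jk+2^{j-1}}$. So for each $v\in\mathcal B$, the lazy basis vector with the same name as $v$ is~$\op Wv$. Therefore
\[ \op C\,(v\otimes\ket{0\dots0})=\op C_0\,(\op Wv\otimes\ket{0\dots0}), \]
and $\op C_0^{-1}\op C$ computes~$\op W$.

This network uses a constant number of decoders and translations. Taking the decoder of Theorem~\ref{thm:seq} and the translation with two ancillas gives part~(a). Taking the decoder of Theorem~\ref{thm:par} and the adder gives part~(b). The proof of Theorem~\ref{thm:main} is complete.

\medskip
The gates can be found without storing any vector of length~$2^n$. Equation~(\ref{eq:refine}) expresses the $O(L)$ generators of $N_i$ in terms of those of $N_{i-1}\otimes H_i$. Orthogonalizing them for $i=1,2,\dots$ gives $N_i$, $M_i$ and $E_i$ in coordinates of dimension $O(L)$. The inclusion $M_b\subseteq M_a\otimes S_I$ at a node of the tree is obtained by composing the inclusions at its children. Thus polynomially many arithmetic operations in $n$ and $L$ suffice, counting square roots and tests for zero as operations.

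\subsection{The standard order}
Reversing the order of the qubits turns $2^jk+2^{j-1}$ into $2^{n-j}+k'$, where $k'$ is $k$ with its $n-j$ bits reversed. So one layer of swaps already sorts the levels from coarse to fine. Restoring the order within each level costs a little more.

\begin{corollary}\label{cor:standard}
For fixed $L$, the transform $\op U$ is computed exactly by a network of size $O(n\log n)$ and depth $O(\log n)$. Its minimum size differs by $O(n)$ from that of the $d$-level Haar transform in standard order.
\end{corollary}

\begin{proof}
The permutation $\sigma=\op U\op W^{-1}$ depends only on $n$ and~$d$. To evaluate $\sigma(x)$, find the lowest one of~$x$, say in position~$j$. If $j\le d$, shift $x$ down by $j$ places and set the bit of weight $2^{n-j}$. If $j>d$ or $x=0$, shift down by $d$ places. The inverse is evaluated in the same way from the highest one.

With a barrel shifter, both maps have Boolean circuits of size $O(n\log n)$ and depth $O(\log n)$. Their fan-out can be bounded at a constant factor in size and depth~\cite{HKP84}. Following~\cite{Bennett73}, compute $\sigma(x)$ reversibly into a new register, erase $x$ using $\sigma^{-1}$, and swap the two registers. With Theorem~\ref{thm:main}(b), this gives the first claim.

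For the second claim, $\op U=\sigma\op W$ and $\sigma=\op U\op W^{-1}$ show that the minimum sizes of $\op U$ and $\sigma$ differ by $O(n)$. This holds in particular for the Haar filters.
\end{proof}

\subsection{Lower bounds}
No lower bound holds for all filter pairs, since the lazy pair has $\op W=\op I$. The filters of the Haar and Daubechies wavelets satisfy the usual low-pass condition $\sum_th_t=\sqrt2$, and this condition is enough.

\begin{theorem}
Let $d=n$, and let $\sum_th^j_t=\sqrt2$ for all~$j$. Every network computing $\op W$ or $\op U$ has size at least $n-1$ and depth at least $\log n$.
\end{theorem}

\begin{proof}
Periodizing a filter pair with period two shows that the vectors $(\sum_t h_{2t},\sum_t h_{2t+1})$ and $(\sum_t g_{2t},\sum_t g_{2t+1})$ are orthonormal. By the low-pass condition and the equality case of the Cauchy--Schwarz inequality, the first is $(1,1)/\sqrt2$. So the second is proportional to $(1,-1)$. Summing Equation~(\ref{eq:refine}) over $k$ now shows that $\varphi_{n,0}=\ket+^{\otimes n}$, and that $\sum_k\psi_{1,k}$ is proportional to $\ket-\otimes\ket+^{\otimes(n-1)}$.

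These two inputs differ only in qubit~1. In either order, the first is mapped to $\ket{0\dots0}$. The second is mapped, up to a phase, to a product of one $\ket1$ and $n-1$ copies of $\ket+$. So qubit~1 influences all $n$ output qubits. A two-qubit gate adds at most one wire to the set of wires that it influences, and a layer at most doubles that set.
\end{proof}

For fixed $L$, Theorem~\ref{thm:main}(b) is therefore optimal in both size and depth, and Corollary~\ref{cor:standard} is optimal in depth.

\subsection{Several dimensions}
Consider signals on $(\Z/2^n\Z)^D$, stored in $Dn$ qubits. A level now has $2^D$ filters, indexed by $\varepsilon\in\{0,1\}^D$ and supported in $\{0,\dots,L-1\}^D$. Their translates by $2\Z^D$ must form an orthonormal basis of $\ell^2(\Z^D)$. They need not be products of one-dimensional filters. In Equation~(\ref{eq:refine}), $k$ and $t$ become vectors. The filter with $\varepsilon=0$ defines $\varphi_{j,k}$, and the others define vectors $\psi^\varepsilon_{j,k}$. The in-place transform maps $\psi^\varepsilon_{j,k}$ to $\ket{2^jk+2^{j-1}\varepsilon}$ and $\varphi_{d,k}$ to $\ket{2^dk}$.

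\begin{theorem}
For fixed $D$ and $L$, this transform is computed exactly by a network of size $O(n)$ with $O(1)$ ancillas, and by a network of size $O(n)$ and depth $O(\log n)$.
\end{theorem}

\begin{proof}
Number the qubits by significance, interleaving the $D$ coordinates. A vector supported in a product of $D$ blocks of order $\ell$ then has the form $e\otimes\ket y$ with $e\in H_{(0,D\ell]}$. Apply the rule that defines $\mathcal B_1$ and $\mathcal B_2$ to each coordinate of~$k$. This gives $2^D$ classes, and each class is translated by $0$ or $\theta$ in each coordinate.

The proof of Lemma~\ref{lm:family}, with products of blocks in place of blocks, shows that each translated class is a prefix family. It also gives spaces $N_{Di}$ of dimension at most $(17L)^D$ with $N_{Di}\subseteq N_{D(i-1)}\otimes H_{(D(i-1),Di]}$. For $0<s<D$ put $N_{Di+s}=N_{Di}\otimes H_{(Di,Di+s]}$. The width is then at most $(34L)^D$. Conclude as before from Lemma~\ref{lm:merge}, taking as lazy filters the unit impulses at the points~$\varepsilon$.
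\end{proof}

\section{Wavelet packet transforms}
In a wavelet packet transform, the outputs of both filters are passed to the next level. Let $\op B_j$ be the one-level transform in in-place order, with filters $(h^j,g^j)$, acting on qubits $j,\dots,n$. The packet transform is $\op P=\op B_d\cdots\op B_1$. Its subbands can be made contiguous by a fixed permutation of the qubits.

When $d=n$, its basis vectors are in general spread over the whole signal, and the preceding method does not apply. We use instead a random offset to keep carries short, in the spirit of Gidney's carry runways~\cite{Gidney19}. The offset succeeds with a probability that does not depend on the input. As in~\cite{BA24}, a known success amplitude can be raised to exactly one.

\begin{theorem}
For fixed $L$, the transform $\op P$ is computed exactly by a network of size $n\,2^{O(\log^*n)}$.
\end{theorem}

\begin{proof}
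Put $\op B_j=\op I$ for $j>d$. Each $\op B_j$ is the periodization of an operator on $\ell^2(\Z)$ that commutes with translation by $2^j$ and moves a point by less than $L2^{j-1}$.

Let $w=\lceil\log(4(L+1)n)\rceil$. We may assume $n>3w$, since otherwise $n$ is bounded. Divide the qubits into $b=\lfloor n/w\rfloor$ consecutive \emph{digits}, numbered from zero. The last digit has fewer than $2w$ qubits, and the others have~$w$. Let $\op Y_t$ be the product, in order, of those $\op B_j$ for which qubit~$j$ is in digit~$t$. It does not touch the lower digits. For $t\le b-2$, it commutes with translation by $2^{(t+1)w}$ and moves a point by less than $L2^{(t+1)w}$.

Let $0\le r<2^n$ have digits $r_t$. Let $\op Y_t^r$ first subtract $r_t2^{tw}$ and then apply~$\op Y_t$. By the commutation property,
\begin{equation}\label{eq:packet}
\op P\ket x=\op Y^r_{b-1}\cdots\op Y^r_0\,\ket{x+r\bmod2^n}.
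\end{equation}

Call a $w$-bit digit \emph{safe} if its value is at least $L+1$ and at most $2^w-L-2$. For $t\le b-3$, the operator $\op Y_t^r$ moves a point by less than $(L+1)2^{(t+1)w}$. If digit $t+1$ is safe, no carry or borrow reaches digit $t+2$. In that case $\op Y_t^r$ agrees with its \emph{local version}, which performs the subtraction and the packet transform cyclically on digits $t$ and $t+1$ alone. The last two operators in Equation~(\ref{eq:packet}) act on at most $3w$ qubits, and are their own local versions.

The local versions before step $t$ leave digit $t+1$ unchanged, for $t\le b-3$. So Equation~(\ref{eq:packet}) remains true with local versions whenever digits $1,\dots,b-2$ of $x+r\bmod2^n$ are safe. For every $x$, the fraction of offsets $r$ with this property is
\[ \lambda=\big(1-(2L+2)2^{-w}\big)^{b-2}\ \ge\ 1/2 . \]

Let $\op X$ be the following network. Prepare the uniform superposition of all $r$ by Hadamard gates, and add $r$ to the data. Flip a marker qubit if one of the digits $1,\dots,b-2$ is not safe. Apply the local versions, and repeat the Hadamard gates on the register of~$r$. The component in which this register and the marker are zero is now $\lambda\op P\ket x$. Finally, rotate one more ancilla so that its zero state has amplitude $1/(2\lambda)$.

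The block of $\op X$ in which these ancillas start and end in zero is $\frac12\op P$. Let $\op R$ be the reflection about their zero state. By oblivious amplitude amplification~\cite{BCCKS14}, whenever such a block is one half of a unitary, $-\op X\op R\op X^{-1}\op R\op X$ computes that unitary exactly.

This network has $O(n)$ gates apart from $3b$ packet transforms, or their inverses, on at most $3w$ qubits each. We compute those recursively. Let $\mu(n)$ be the supremum of the minimum size per qubit, over all packet transforms on at most $n$ qubits with filters of length at most~$L$. Then
\[ \mu(n)\le9\,\mu(3w)+O(1). \]
As $3w=O(\log n)$, the recursion reaches a bounded number of qubits after $O(\log^*n)$ rounds. Hence $\mu(n)=2^{O(\log^*n)}$.
\end{proof}

\section{Conclusion}
For every fixed orthogonal wavelet filter of finite length, the full wavelet transform on $n$ qubits in in-place order has size $\Theta(n)$ and depth $\Theta(\log n)$. The proof uses only that the basis is orthonormal, translation invariant at each level, locally supported and built from nested spaces. It needs no smoothness and no factorization of the filter. We have not optimized the constants, and the earlier networks may well be smaller for small~$n$. The bound $O(L^2n)$ improves on the bound $O(n^2+L^{3/2}n)$ of~\cite{BA24} when $L=o(\sqrt n)$.

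We leave three questions open. Can the standard order be reached in linear size? By the proof of Corollary~\ref{cor:standard}, this is a question about one classical permutation, and its answer is the same for all filters. Do wavelet packet transforms have exact networks of linear size and logarithmic depth? And can the factor $L^2$ be reduced to~$L$?

\end{document}
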